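# Convergence to singular eternal self-similar solutions of the fast diffusion equation: a short proof by Newtonian potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** S.-Y. Hsu recently proved existence, uniqueness and convergence to a singular eternal self-similar profile for solutions of $u_t=\frac{n-1}{m}\Delta u^m$ in $\mathbb R^n\setminus\{0\}$. The result covers all $0<m<\frac{n-2}{n}$ and requires neither radial symmetry nor a lower bound on the data. We give a short proof of the full theorem. The Newtonian potential of the absolute difference of two solutions stays pointwise below its initial value, and the critical weighted norm is an integral of this potential. Convergence in that norm therefore follows from the dominated convergence theorem. The same potential inequality gives uniform local positivity without a Harnack inequality.

## 1. Introduction

Throughout, $n\ge3$, $0<m<\frac{n-2}{n}$ and $\beta<0$. Put
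$$
\kappa=\frac{n-1}{m},\qquad a=\frac2{1-m},\qquad \alpha=a\beta,\qquad \mu=n-a .
$$
Then $2<a<n<\frac{n-2}{m}$ and $am=a-2$. Let $\Omega=\mathbb R^n\setminus\{0\}$ and $Q=\Omega\times(0,\infty)$. We write $u(t)=u(\cdot,t)$ and
$$
\|w\|=\int_\Omega |w(x)|\,|x|^{-\mu}\,dx\in[0,\infty].
$$

A *solution* with initial value $u_0$ is a positive classical solution of $u_t=\kappa\Delta u^m$ in $Q$ such that $u(t)\to u_0$ in $L^1_{\rm loc}(\Omega)$ as $t\downarrow0$. Its *rescaling* $v(x,t)=e^{\alpha t}u(e^{\beta t}x,t)$ satisfies
$$
v_t=\kappa\Delta v^m+\alpha v+\beta x\cdot\nabla v. \tag{1}
$$

Hui and Park [HP, Theorem 1.1] constructed a positive radial stationary solution $f_1$ of (1) in $\Omega$ with
$$
\lim_{r\to0}\frac{r^2f_1(r)^{1-m}}{\log(1/r)}=\frac{2(n-1)(n-2-nm)}{|\beta|(1-m)},\qquad
\lim_{r\to\infty}r^{\frac{n-2}{m}}f_1(r)=1,\qquad \alpha f_1+\beta rf_1'>0. \tag{2}
$$
For $\lambda>0$ set
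$$
f_\lambda(x)=\lambda^af_1(\lambda x),\qquad U_\lambda(x,t)=e^{-\alpha t}f_\lambda(e^{-\beta t}x)=f_{\lambda e^{-\beta t}}(x).
$$
Then $U_\lambda$ is a solution whose initial value and rescaling both equal $f_\lambda$. The last inequality in (2) says that $r^af_1(r)$ is strictly decreasing, so $f_\lambda(x)$ is strictly decreasing in $\lambda$.

We prove the following statement, which comprises Theorems 1.1 and 1.2 of [Hs1].

**Theorem (Hsu).** *Let $\bar\lambda,\lambda_0>0$, and let $u_0$ be measurable with*
$$
0\le u_0\le f_{\bar\lambda}\ \text{ a.e.},\qquad \|u_0-f_{\lambda_0}\|<\infty. \tag{3}
$$

*(a) There is exactly one solution $u\le U_{\bar\lambda}$ with initial value $u_0$. It satisfies*
$$
u_t\le \frac{u}{(1-m)t}\quad\text{in }Q. \tag{4}
$$

*(b) For every compact $K\subset\Omega$ and every $h>0$ there is $c_{K,h}>0$ such that the rescaling satisfies $c_{K,h}\le v\le f_{\bar\lambda}$ on $K\times[h,\infty)$.*

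*(c) As $t\to\infty$, we have $\|v(t)-f_{\lambda_0}\|\to0$, and $v(t)\to f_{\lambda_0}$ in $C^2(K)$ for every compact $K\subset\Omega$.*

*(d) The number $\lambda_0$ in (3) is unique, and $\lambda_0\ge\bar\lambda$. If $f_{\lambda_1}\le u_0\le f_{\lambda_2}$ a.e. with $\lambda_1>\lambda_2>0$, then $U_{\lambda_1}\le u\le U_{\lambda_2}$ and $\lambda_2\le\lambda_0\le\lambda_1$.*

### Previous results

Hui and Park [HP] proved existence and uniqueness for data trapped between two profiles. They proved convergence, in other weighted norms, for $n=3,4$ and $\frac{n-2}{n+2}\le m<\frac{n-2}{n}$, and for radial data in a further restricted range with $n<8$. The theorem above is due to Hsu [Hs1], whose proof is the only one we know. It has four main parts.

1. A higher-order expansion of $f_\lambda$ at the origin [HP, Theorem 1.2] shows that distinct profiles are at infinite distance.
2. Contraction is proved for the two-parameter family of weights $|x|^{\theta-\mu}(1+s|x|)^{2-a}$. This uses cutoff estimates at $0$ and $\infty$, followed by a limit $\theta\downarrow0$. The companion paper [Hs2] uses the same method with $s=0$.
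3. Convergence for trapped data is obtained by letting $s$ depend on the terminal time and adding a tail estimate. It is then transferred to general data by approximation.
4. Positivity comes from an elliptic weak Harnack inequality, propagated along chains of balls.

### What is new

Our contribution is a proof that needs none of these four parts. One application of the maximum principle (Lemma 1) replaces parts 2–4. It gives contraction and convergence together, directly for untrapped solutions (Proposition 2), and it also gives positivity (Lemma 3). Part 1 becomes unnecessary because (d) follows from (c).

Potential methods for nonlinear diffusion are classical; see Pierre [P] and Herrero and Pierre [HeP]. Daskalopoulos and Sesum [DS, Lemma 2.1] bound $\int_0^t|u^m-\hat u^m|\,d\tau$ by the potential of $|u_0-\hat u_0|$, discarding the term $|u(t)-\hat u(t)|$. We keep that term and observe that it controls the large-time behaviour in the critical norm.

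The idea of combining a Green function with time monotonicity, used in Lemma 3, appears in Bonforte and Vázquez [BV, Section 5]. For fast diffusion see [BII, Lemma 3.4] and [BF, Lemma 8.1]. From [Hs1] we retain the approximation by the data $\max\{u_0,f_j\}$, the observation that a fixed annulus carries positive mass, and the standard compactness argument for $C^2$ convergence.

### Quoted results

Besides (2) and elementary potential theory, we use three facts. All three are also used in [Hs1].

**(E) Existence for trapped data** [HP, Theorem 1.4]. If $f_{\lambda_1}\le u_0\le f_{\lambda_2}$ with $\lambda_1>\lambda_2>0$, there is a solution with initial value $u_0$ that satisfies (4) and $U_{\lambda_1}\le u\le U_{\lambda_2}$.

**(K) Kato's inequality** [K]. If $z\in C^2(\Omega)$, then $\operatorname{sgn}(z)\Delta z\le\Delta|z|$ in $\mathcal D'(\Omega)$.

**(R) Interior regularity.** Suppose that classical solutions $v_j$ of (1) lie, on each compact subset of $Q$, between two positive constants independent of $j$. Then a subsequence converges in $C^{2,1}_{\rm loc}(Q)$.

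To see (R), note that $z=v_j^m$ solves the locally uniformly parabolic linear equation
$$z_t=(n-1)v_j^{m-1}\Delta z+\beta x\cdot\nabla z+m\alpha z .$$
The Krylov–Safonov estimate [KS] gives uniform local Hölder bounds for $z$, and hence for the leading coefficient. The interior Schauder estimates [LSU] and the Arzelà–Ascoli theorem then apply.

## 2. The potential inequality

Let
$$Nw(x)=c_n\int_{\mathbb R^n}|x-y|^{2-n}w(y)\,dy$$
be the Newtonian potential, normalized so that $-\Delta Nw=w$. For $2<q<n$, the potential of $|x|^{-q}$ is finite on $\Omega$, radial, and homogeneous of degree $2-q$. Hence
$$
N\big(|\cdot|^{-q}\big)=\gamma_q|\cdot|^{2-q},\qquad 0<\gamma_q<\infty. \tag{5}
$$
Taking $q=\mu+2\in(2,n)$ and using Tonelli's theorem, we obtain
$$
\|w\|=\gamma_{\mu+2}^{-1}\int_\Omega (N|w|)(x)\,|x|^{-\mu-2}\,dx \tag{6}
$$
for every measurable $w$.

Fix $p\in(a,n)$. By (2), $r^pf_1(r)$ is bounded on $(0,\infty)$. Together with (5) this gives
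$$
f_\lambda(x)\le C\lambda^{a-p}|x|^{-p},\qquad Nf_\lambda(x)\le C\lambda^{a-p}|x|^{2-p}, \tag{7}
$$
with $C$ independent of $\lambda$. Since $U_\lambda(t)=f_{\lambda e^{-\beta t}}$ and $\beta<0$, we have $U_\lambda(t)\le f_\lambda$ for $t\ge0$, and
$$
NU_\lambda(t)\to0\quad\text{locally uniformly in }\Omega\text{ as }t\to\infty. \tag{8}
$$

**Lemma 1.** *Let $w$ be measurable and $g$ continuous on $\Omega$, with $|w|\le C|x|^{-p}$ a.e. and $|g|\le C|x|^{-mp}$. If $w\le\Delta g$ in $\mathcal D'(\Omega)$, then $Nw+g\le0$ in $\Omega$.*

*Proof.* By (5), $|Nw|\le C\gamma_p|x|^{2-p}$. Since $w$ is locally bounded in $\Omega$, its potential is continuous there. Thus $H=Nw+g$ is continuous in $\Omega$, and it is subharmonic because $\Delta H=-w+\Delta g\ge0$. Moreover
$$
|H|\le C'\big(|x|^{-(p-2)}+|x|^{-mp}\big),
$$
where both $p-2$ and $mp$ lie in $(0,n-2)$. So for each $\varepsilon>0$ and all large $R$,
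$$H\le\varepsilon\,(1+|x|^{2-n})$$
on the boundary of the annulus $\{1/R<|x|<R\}$. The right side is harmonic, so the inequality also holds inside. Let $R\to\infty$ and then $\varepsilon\to0$. ∎

## 3. Convergence and positivity

Write $D_\sigma w(x)=\sigma^aw(\sigma x)$, so that $v(t)=D_{e^{\beta t}}u(t)$. Since $a+\mu=n$ and $am=a-2$,
$$
\|D_\sigma w\|=\|w\|,\qquad N(D_\sigma w)(x)=\sigma^{am}(Nw)(\sigma x). \tag{9}
$$

Call a solution *admissible* if it lies below $U_\lambda$ for some $\lambda>0$. By monotonicity in $\lambda$, any two admissible solutions lie below a common $U_\lambda$.

**Proposition 2.** *Let $u,\hat u$ be admissible solutions with rescalings $v,\hat v$ and initial values $u_0,\hat u_0$. Suppose that $\|u_0-\hat u_0\|<\infty$. Then*
$$
\|v(t)-\hat v(t)\|=\|u(t)-\hat u(t)\|\le\|u_0-\hat u_0\|\quad\text{for all }t>0,
$$
*and $\|v(t)-\hat v(t)\|\to0$ as $t\to\infty$.*

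*Proof.* The equality follows from (9). Choose $\lambda$ with $u,\hat u\le U_\lambda$. Let $z=u^m-\hat u^m$, which has the same sign as $u-\hat u$. For $0\le\varphi\in C_c^\infty(\Omega)$ and $0<s<t$, (K) gives
$$
\int_\Omega\big(|u(t)-\hat u(t)|-|u(s)-\hat u(s)|\big)\varphi
=\kappa\int_s^t\!\!\int_\Omega\operatorname{sgn}(z)(\Delta z)\,\varphi
\le\kappa\int_s^t\!\!\int_\Omega|z|\,\Delta\varphi .
$$
Letting $s\downarrow0$, we get $w\le\Delta g$ in $\mathcal D'(\Omega)$ for
$$
w=|u(t)-\hat u(t)|-|u_0-\hat u_0|,\qquad g=\kappa\int_0^t|z(\tau)|\,d\tau\ge0 .
$$
Here $|w|\le f_\lambda$ a.e. and $|z|\le f_\lambda^m$. Thus $g$ is continuous by dominated convergence, and Lemma 1 applies by (7). It gives $Nw\le-g\le0$, that is,
$$
N|u(t)-\hat u(t)|\le N|u_0-\hat u_0|\quad\text{in }\Omega. \tag{10}
$$
Integrating against $|x|^{-\mu-2}dx$ and using (6) proves the contraction.

By (6), the right side of (10) is integrable against $|x|^{-\mu-2}dx$. The left side is at most $NU_\lambda(t)$, which tends to $0$ pointwise by (8). Dominated convergence and (6) give $\|u(t)-\hat u(t)\|\to0$. ∎

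**Lemma 3.** *Fix $\bar\lambda,\lambda_0,h>0$, $E\ge0$ and a compact set $K\subset\Omega$. There is $c>0$ such that $v\ge c$ on $K\times[h,\infty)$ for every solution $u\le U_{\bar\lambda}$ that satisfies (4) and $\|u_0-f_{\lambda_0}\|\le E$.*

*Proof.* Let $t\ge h$ and $T>0$. The functions
$$w=u(t)-u(t+T),\qquad g=-\kappa\int_t^{t+T}u(\tau)^m\,d\tau$$
satisfy $w=\Delta g$, and Lemma 1 applies by (7). Also, $\tau^{-1/(1-m)}u(x,\tau)$ is nonincreasing in $\tau$ by (4). Therefore
$$
Nu(t)-NU_{\bar\lambda}(t+T)\le Nw\le\kappa\int_t^{t+T}u(\tau)^m\,d\tau\le M_T\,u(t)^m,
$$
where $M_T=\kappa T(1+T/h)^{m/(1-m)}$. Evaluate this at $e^{\beta t}x$ and multiply by $e^{m\alpha t}$. By (9) and the identity $D_{e^{\beta t}}U_{\bar\lambda}(t+T)=U_{\bar\lambda}(T)$,
$$
M_T\,v(t)^m\ge Nv(t)-NU_{\bar\lambda}(T)\quad\text{in }\Omega. \tag{11}
$$

By (2), $f_{\lambda_0}(y)|y|^{-\mu}\ge|y|^{-n}$ near $0$. So there is a compact annulus $A\subset\Omega$ with $\int_Af_{\lambda_0}|y|^{-\mu}dy\ge E+1$. Proposition 2 with $\hat u=U_{\lambda_0}$ gives $\|v(t)-f_{\lambda_0}\|\le E$, and hence $\int_Av(y,t)|y|^{-\mu}dy\ge1$. Consequently
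$$
Nv(t)\ge\delta:=c_n\inf_{x\in K,\ y\in A}|x-y|^{2-n}|y|^\mu>0\quad\text{on }K .
$$
By (8), we can choose $T$ with $NU_{\bar\lambda}(T)\le\delta/2$ on $K$. Neither $\delta$ nor $T$ depends on $u$ or $t$, and (11) gives $v(t)^m\ge\delta/(2M_T)$ on $K$. ∎

## 4. Proof of the theorem

**(a) and (b).** Uniqueness follows from Proposition 2, and it holds among all admissible solutions.

For existence, set $u_{0,j}=\max\{u_0,f_j\}$ for integers $j>\max\{\bar\lambda,\lambda_0\}$. Since $f_j\le\min\{f_{\bar\lambda},f_{\lambda_0}\}$, we have a.e.
$$
f_j\le u_{0,j}\le f_{\bar\lambda},\qquad
|u_{0,j}-f_{\lambda_0}|\le|u_0-f_{\lambda_0}|,\qquad
|u_{0,j}-u_0|\le|u_0-f_{\lambda_0}| .
$$
By (7), $f_j\to0$ pointwise, so $\|u_{0,j}-u_0\|\to0$ by dominated convergence.

By (E), there are solutions $u_j\le U_{\bar\lambda}$ with initial values $u_{0,j}$ that satisfy (4). By Lemma 3 with $E=\|u_0-f_{\lambda_0}\|$, their rescalings obey the bounds in (b) with constants independent of $j$. By (R), a subsequence of the rescalings, and hence of the $u_j$, converges in $C^{2,1}_{\rm loc}(Q)$. The limit $u$ of this subsequence is positive, solves $u_t=\kappa\Delta u^m$ classically, and inherits $u\le U_{\bar\lambda}$, (4) and (b).

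It remains to identify the initial value. Proposition 2 gives $\|u_j(t)-u_k(t)\|\le\|u_{0,j}-u_{0,k}\|$. Letting $k\to\infty$ along the subsequence and using Fatou's lemma, we get
$$\|u_j(t)-u(t)\|\le\|u_{0,j}-u_0\|\quad\text{for all }t>0.$$
Since $u_j$ has initial value $u_{0,j}$, for every compact $K\subset\Omega$ we obtain
$$
\limsup_{t\downarrow0}\int_K|u(t)-u_0|\,dx\le2\Big(\max_K|x|^\mu\Big)\|u_{0,j}-u_0\| .
$$
The right side tends to $0$ as $j\to\infty$, so $u$ has initial value $u_0$.

**(c).** Proposition 2 with $\hat u=U_{\lambda_0}$ gives $\|v(t)-f_{\lambda_0}\|\to0$.

Now let $1\le t_j\to\infty$. By (b), fact (R) applies to the translates $v(x,t+t_j-1)$. Taking $t=1$, we see that a subsequence of $v(t_j)$ converges in $C^2_{\rm loc}(\Omega)$. By the weighted convergence, its limit is $f_{\lambda_0}$. Since the sequence $(t_j)$ was arbitrary, $v(t)\to f_{\lambda_0}$ in $C^2_{\rm loc}(\Omega)$.

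**(d).** By uniqueness, $u$ does not depend on the choice of $\lambda_0$ in (3). Thus $f_{\lambda_0}=\lim_{t\to\infty}v(t)$ is determined by $u_0$, and it satisfies $f_{\lambda_0}\le f_{\bar\lambda}$. Since $f_\lambda$ is strictly decreasing in $\lambda$, the number $\lambda_0$ is unique and $\lambda_0\ge\bar\lambda$.

If $f_{\lambda_1}\le u_0\le f_{\lambda_2}$, the solution given by (E) is admissible and therefore equals $u$. Hence $U_{\lambda_1}\le u\le U_{\lambda_2}$, that is, $f_{\lambda_1}\le v(t)\le f_{\lambda_2}$. Letting $t\to\infty$ gives $\lambda_2\le\lambda_0\le\lambda_1$. ∎

**Remark (exponential rates).** Identity (6) holds with $\mu$ replaced by any $\nu\in(0,n-2)$. Integrating (10) against $|x|^{-\nu-2}dx$ and rescaling therefore gives, for the solution in the theorem,
$$
\int_\Omega|v(t)-f_{\lambda_0}|\,|x|^{-\nu}dx\le e^{-|\beta|(\nu-\mu)t}\int_\Omega|u_0-f_{\lambda_0}|\,|x|^{-\nu}dx .
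$$
For $\mu<\nu<n-2$ this is exponential convergence whenever the integral on the right is finite.
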